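\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,tikz-cd}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=28pt}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oC}{\overline{\C}}
\newcommand{\oZ}{\overline{\Z}}
\newcommand{\oE}{\overline{\E}}
\newcommand{\oF}{\overline{F}}
\newcommand{\Rp}{\R^{\perp}}
\newcommand{\pR}{{}^{\perp}\R}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\gCP}{\textbf{(gCP)}}
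\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\rigid}{rigid}
\DeclareMathOperator{\silt}{silt}

\title{Silting reduction of extriangulated categories by extension of functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Extriangulated category, silting reduction, Verdier quotient,
0-Auslander category, Bongartz completion}
\subjclass[2020]{18G80, 18E35, 16E35}

\begin{document}

\begin{abstract}
Let $\R$ be a rigid subcategory of an extriangulated category $\C$, subject to
B{\o}rve's condition \gCP. We give a short proof of his silting reduction
theorem, which identifies $\C/\thick(\R)$ with a subfactor of $\C$, matches the
rigid and silting subcategories on the two sides, and shows that 0-Auslander
categories with Bongartz completions are stable under reduction. The proof rests
on one observation: an extriangulated functor on $\Rp$ that vanishes on $\R$
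extends to $\C$. Used once on each side, it produces an extriangulated functor
from $\C$ onto the subfactor, and every assertion is then read off from this
functor. We also remove the hypothesis that $\C$ has enough projectives or
injectives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
There are two ways to remove a rigid subcategory $\R$ from a category $\C$. One
can localize so as to kill the thick subcategory generated by $\R$. One can also
keep only the objects having no extensions with $\R$, and divide by the morphisms
that factor through $\R$. The first procedure has a universal property, while the
second can be computed. Iyama--Yang \cite{IY18,IY20} showed that the two agree for
triangulated categories, under approximation hypotheses on $\R$. This is known as
silting reduction.

\subsection{}
For extriangulated categories \cite{NP19}, silting reduction was first
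established by Liu--Zhou--Zhou--Zhu \cite{LZZZ21}, under a condition that makes
the quotient triangulated. Related comparisons of localizations with ideal
quotients are due to Ogawa \cite{Oga22} and Liu--Zhou \cite{LZ22}, and subfactors
of 0-Auslander categories were studied by Gorsky--Nakaoka--Palu \cite{GNP23} and
Pan--Zhu \cite{PZ24}. B{\o}rve \cite{Bor24} found a condition covering both the
triangulated and the 0-Auslander situation. His theorem underlies the
construction of picture categories, and is used in the recent papers
\cite{BK26,Non26}. Our purpose is to prove it in a simpler way.

\subsection{Summary of results}
In \S\ref{sec:extri} and \S\ref{sec:silt} we recall definitions, and list the
general facts that we use. The proofs occupy \S\ref{sec:red}. With the notation
of \S\ref{setup}, B{\o}rve's condition amounts to the following (see
\S\ref{gcp}).

\medskip\noindent\textbf{Condition (gCP).}
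Every $x\in\C$ occurs in conflations $x\infl x^+\defl u$ and
$v\infl x^-\defl x$ with $x^+\in\Rp$, $u\in\R^\vee$, $x^-\in\pR$ and
$v\in\R^\wedge$.

\medskip
The two statements below contain the main results of \cite{Bor24}, which are
Theorems 6.9 and 6.13 there.

\medskip\noindent\textbf{Theorem \ref{thm:bongartz}.}
\emph{A rigid subcategory $\R$ of a 0-Auslander extriangulated category admits
Bongartz completions if and only if $((\R,\Rp),(\pR,\R))$ is a generalized
concentric twin cotorsion pair. It then satisfies \gCP.}

\medskip\noindent\textbf{Theorem \ref{thm:main}.}
\emph{Let $\R$ be a rigid subcategory of an extriangulated category $\C$, and
assume \gCP.}
\begin{enumerate}
\item \emph{The localization functor $L\colon\C\to\C/\thick(\R)$ induces an
equivalence $(\Rp\cap\pR)/[\R]\to\C/\thick(\R)$. For the extriangulation
transported along this equivalence, $L$ is an extriangulated functor.}
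\item \emph{If $\C$ has enough projectives or injectives, then $L$ induces a
bijection $\rigid_\R(\C)\to\rigid(\C/\thick(\R))$, which restricts to an
isomorphism of posets $\silt_\R(\C)\to\silt(\C/\thick(\R))$.}
\item \emph{If $\C$ is 0-Auslander, so is $\C/\thick(\R)$. If in addition $\C$
admits Bongartz completions, so does $\C/\thick(\R)$.}
\end{enumerate}

\medskip
In \cite{Bor24}, enough projectives or injectives are also assumed in (i). In
\S\ref{sec:general}, on which nothing else depends, we show that (ii) does not
need this hypothesis either.

\subsection{}
Put $\Z=\Rp\cap\pR$. Proposition \ref{prop:extend} extends an extriangulated
functor that vanishes on $\R$, with \emph{arbitrary} target, across one side of
\gCP. We apply it to the quotient functor $\Z\to\Z/[\R]$, first along
$\Z\subseteq\Rp$ and then along $\Rp\subseteq\C$. The result is an extriangulated
functor $F\colon\C\to\Z/[\R]$. It preserves projectives, injectives and the
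relevant extension spaces. So whenever (ii) or (iii) calls for a conflation in
$\Z/[\R]$, we take one in $\C$ and apply $F$.

Most of the steps in \cite{Bor24} then become unnecessary. We do not prove that
the two replacements $x\mapsto x^+$ and $x\mapsto x^-$ commute, and we need no
extriangulation on $\C/[\R]$ or $\Rp/[\R]$. We do not determine the projectives
and injectives of $\Z$, or build Bongartz completions inside $\Z$. Nor do we use
the cotorsion pair of a silting subcategory \cite{AT22}, the silting property of
Bongartz completions \cite{GNP23}, the comparison of silting subcategories of
$\Z$ and $\C$ in \cite{LZZZ21}, or the results on ideal quotients in
\cite{FGPPP23}.

Several ingredients are borrowed. The replacement $x\mapsto(x^+)^-$ appears in
\cite{LZZZ21,Oga22,Bor24}, and the orthogonality behind Lemma \ref{lem:orth} in
\cite{AT22,LZZZ21}. The formula for $\delta^+$ in \eqref{eq:plus}, the shape of
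diagram \eqref{eq:horseshoe}, and the idea of using exactness to see that $F$
factors through $L$ are in B{\o}rve's proof. That diagram is a form of the
horseshoe lemma for hereditary cotorsion pairs, cf.\ \cite[Lemma 6.20]{Sto13}.
One direction of Theorem \ref{thm:bongartz} is Bongartz's universal extension
argument \cite{Bon81}. Our contribution is the formulation as an extension
property, and the deduction of the entire theorem from $F$.

\subsection{Notation and conventions}
Categories are small and linear over a fixed field $k$. Subcategories are full,
additive and closed under isomorphisms. By a \emph{summand} we mean a retract;
the two notions agree in a weakly idempotent complete category, but we do not
assume this property. As is customary \cite{AT22,GNP23}, rigid subcategories are
taken to be closed under summands. This convention is needed for the bijection in
(ii). We write $\add(\X)$ for the closure of $\X$ under finite sums and summands,
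and $[\X]$ for the ideal of morphisms factoring through an object of $\X$.

\section{Extriangulated categories and localization}\label{sec:extri}

\subsection{}
Let $(\C,\E)$ be an extriangulated category \cite[Definition 2.12]{NP19}. Every
$\delta\in\E(c,a)$ is realized by a conflation $a\infl b\defl c$, unique up to
isomorphism of the middle term. We call $c$ the \emph{cone} of the inflation and
$a$ the \emph{cocone} of the deflation. The actions of morphisms on $\E$ are
written $f_*\delta$ and $g^*\delta$. Inflations are closed under composition, and
the zero extension is realized by the split conflation.

An \emph{extriangulated functor} $(G,\psi)\colon(\C,\E)\to(\D,\E_\D)$ consists of
a linear functor $G$ and a natural transformation $\psi\colon\E\to\E_\D(G-,G-)$,
such that $G$ sends each realization of $\delta$ to a realization of $\psi\delta$
\cite[Definition 2.32]{BTS21}.

\subsection{}\label{les}
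The higher extension functors $\E^i$ are the coend powers of $\E=\E^1$. A
conflation $a\infl b\defl c$ realizing $\delta$ gives a long exact sequence
\[
\C(c,y)\to\C(b,y)\to\C(a,y)\xrightarrow{f\mapsto f_*\delta}
\E(c,y)\to\E(b,y)\to\E(a,y)\to\E^2(c,y)\to\cdots
\]
for every $y$, and dually in the other variable \cite[Theorem 3.5]{GNP21}. An
object $p$ is \emph{projective} if $\E(p,-)=0$, and then $\E^i(p,-)=0$ for all
$i\geq1$. There are \emph{enough projectives} if every object is the target of a
deflation from a projective. Injectives are defined dually.

\subsection{}\label{diagrams}
Let $a\infl b\defl c$ realize $\delta$. We use three basic consequences of the
axioms.
\begin{enumerate}
\item If $s\colon a\infl a'$ has cone $u$, there is a morphism $(s,t,1_c)$ from
the given conflation to a realization of $s_*\delta$, where $t$ is an inflation
with cone $u$ \cite[dual of Proposition 3.15]{NP19}.
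\item If $s\colon c'\infl c$ has cone $u$, there is a morphism $(1_a,t,s)$ from a
realization of $s^*\delta$ to the given conflation, where $t$ is an inflation
with cone $u$. This is part of the axiom (ET4)$^{\mathrm{op}}$.
\item If $f\colon c'\to c$ is any morphism and $a\infl b'\defl c'$ realizes
$f^*\delta$, there is a conflation $b'\infl b\oplus c'\defl c$
\cite[dual of Proposition 1.20]{LN19}.
\end{enumerate}

\subsection{}\label{quotient}
An extension-closed subcategory $\Z\subseteq\C$ is extriangulated by restriction
\cite[Remark 2.18]{NP19}. If $\R\subseteq\Z$ consists of projective-injective
objects of $\Z$, then $\Z/[\R]$ is extriangulated as well
\cite[Proposition 3.30]{NP19}. Its extension spaces are $\oE(x,y)=\E(x,y)$, and
its conflations are, up to isomorphism, the images of those in $\Z$.

\subsection{}\label{verdier}
A subcategory is \emph{thick} if it is closed under summands, extensions, cones
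and cocones. Let $\thick(\R)$ be the smallest one containing $\R$. The
\emph{Verdier localization} $L\colon\C\to\C/\thick(\R)$ is the Gabriel--Zisman
localization \cite{GZ67} at the set $\mathcal S$ of inflations with cone in
$\thick(\R)$ and deflations with cocone in $\thick(\R)$; see \cite{NOS22}. It is
the identity on objects, and every morphism of its target is a composite of
morphisms $Lf$ and $(Ls)^{-1}$ with $s\in\mathcal S$.

Preimages of thick subcategories under extriangulated functors are thick. If an
end term of a conflation is zero, the conflation splits, so the morphism between
the other two terms is invertible. In particular, the zero objects form a thick
subcategory. It follows that \emph{an extriangulated functor vanishing on $\R$
vanishes on $\thick(\R)$ and inverts $\mathcal S$.}

\section{Silting subcategories and Bongartz completions}\label{sec:silt}

\subsection{}
A subcategory $\Q=\add(\Q)$ of $\C$ is \emph{rigid} if $\E^i(\Q,\Q)=0$ for all
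$i\geq1$, and \emph{silting} if moreover $\thick(\Q)=\C$. These subcategories
form sets $\rigid(\C)$ and $\silt(\C)$, and a subscript $\R$ selects those
containing $\R$. The partial order on $\silt(\C)$ is given by $\Q\geq\Q'$ if
$\E^i(\Q,\Q')=0$ for all $i\geq1$ \cite[Proposition 5.12]{AT22}.

\subsection{}\label{aus}
The category $\C$ is \emph{0-Auslander} \cite[Definition 3.7 and Proposition
2.1]{GNP23} if every object $x$ occurs in a conflation $p_1\infl p_0\defl x$ with
$p_0,p_1$ projective, and every projective admits an inflation into a
projective-injective object. Then $\E^i=0$ for $i\geq2$, by \S\ref{les}. The
definition is self-dual \cite[Proposition 3.6]{GNP23}: every $x$ occurs in a
conflation $x\infl j_0\defl j_1$ with $j_0,j_1$ injective, and every injective is
the target of a deflation from a projective-injective object.

\subsection{}
Let $\C$ be 0-Auslander, and let $\N$ be its subcategory of projective-injective
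objects. Following \cite{Bor24}, a rigid subcategory $\R$ \emph{admits a maximal
Bongartz completion} if every injective $j$ is the target of a deflation $m\defl j$
that is a right $\add(\R\cup\N)$-approximation. This means that $m$ lies in
$\add(\R\cup\N)$, and that every morphism from this subcategory to $j$ factors
through the deflation. The dual property defines \emph{minimal} Bongartz
completions. We say that $\R$ \emph{admits Bongartz completions} if it has both
properties, and that $\C$ does if all its rigid subcategories do.

\section{Silting reduction}\label{sec:red}

\subsection{Setup}\label{setup}
Fix a rigid subcategory $\R$ of an extriangulated category $\C$. Put
\[
\Rp=\{y\mid\E^i(\R,y)=0\text{ for all }i\geq1\},\qquad
\pR=\{x\mid\E^i(x,\R)=0\text{ for all }i\geq1\},\qquad
\Z=\Rp\cap\pR .
\]
All three are closed under extensions and summands. Let $\R^\vee$ (resp.\
$\R^\wedge$) be the closure of $\R$ under extensions, summands and cocones
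(resp.\ cones). We write $\oC=\C/[\R]$, which is regarded only as an additive
category, and $\oZ=\Z/[\R]$. By \S\ref{quotient}, the category $\oZ$ and the
quotient functor $\pi\colon\Z\to\oZ$ are extriangulated. The setup is self-dual.

\subsection{Lemma}\label{lem:orth}
\emph{Let $s\colon x\infl x'$ be an inflation with cone in $\R^\vee$, and let
$y\in\Rp$. Then $s^*\colon\C(x',y)\to\C(x,y)$ is surjective, and the maps
\[
s^*\colon\oC(x',y)\to\oC(x,y),\qquad
s^*\colon\E^i(x',y)\to\E^i(x,y)\quad(i\geq1)
\]
are bijective. Moreover, $\R^\vee\subseteq\pR$ and $\oC(\R^\vee,\Rp)=0$.}

\begin{proof}
Let $\U$ consist of the objects $u$ with $\oC(u,\Rp)=0$ and $\E^i(u,\Rp)=0$ for
all $i\geq1$. We first prove the claims about $s^*$ when the cone $u$ of $s$ lies
in $\U$. The long exact sequence gives all of them except injectivity on
$\oC(x',y)$. Suppose that $fs=hg$ with $g\colon x\to r$ and $r\in\R$. Since
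$r\in\Rp$, we can write $g=g's$. Then $f-hg'$ factors through $u$, so it lies in
$[\R]$. Hence so does $f$.

For such an $s$, it follows that $x\in\U$ if and only if $x'\in\U$. Thus $\U$ is
closed under extensions and cocones. It is also closed under summands and
contains $\R$. Therefore $\R^\vee\subseteq\U$, which proves all the assertions.
\end{proof}

\subsection{Condition (gCP)}\label{gcp}
A tuple $((\U,\V),(\X,\Y))$ of summand-closed subcategories is a
\emph{generalized concentric twin cotorsion pair}, or \emph{gCTCP}
\cite{Oga22,Bor24}, if the following hold.
\begin{enumerate}
\item Every object $c$ occurs in conflations $c\infl v\defl u$ and
$y\infl x\defl c$ with $u\in\U$, $v\in\V$, $x\in\X$ and $y\in\Y$.
\item In these, $c\infl v$ is a left $\V$-approximation and $x\defl c$ is a right
$\X$-approximation.
\item We have $\U\subseteq\X$, $\Y\subseteq\V$ and $\U\cap\V=\X\cap\Y$. Morphisms
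from $\U$ to $\V$, and from $\X$ to $\Y$, factor through this intersection.
\end{enumerate}
By definition, $\R$ satisfies \gCP{} if $((\R^\vee,\Rp),(\pR,\R^\wedge))$ is a
gCTCP. For this tuple, and also for $((\R,\Rp),(\pR,\R))$, Lemma \ref{lem:orth}
and its dual show that (ii) and (iii) are automatic, with intersection $\R$. So
\gCP{} says exactly that every $x\in\C$ occurs in conflations
\begin{equation}\label{eq:gcp}
x\overset{\eta_x}{\infl}x^+\defl u,\qquad
v\infl x^-\overset{\varepsilon_x}{\defl}x,\qquad
\text{with } x^+\in\Rp,\ u\in\R^\vee,\ x^-\in\pR,\ v\in\R^\wedge .
\end{equation}
Whenever \gCP{} holds we fix such conflations, taking $\eta_x=1_x$ for $x\in\Rp$
and $\varepsilon_x=1_x$ for $x\in\pR$. As $\R^\vee\subseteq\pR$ and
$\R^\wedge\subseteq\Rp$, we have $x^+\in\Z$ for $x\in\pR$, and $y^-\in\Z$ for
$y\in\Rp$.

\subsection{Theorem}\label{thm:bongartz}
\emph{Let $\C$ be 0-Auslander and let $\R\subseteq\C$ be rigid.}
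\begin{enumerate}
\item \emph{$\R$ admits a maximal Bongartz completion if and only if every
$x\in\C$ occurs in a conflation $x\infl y\defl r$ with $y\in\Rp$ and $r\in\R$.
The dual holds for minimal Bongartz completions.}
\item \emph{$\R$ admits Bongartz completions if and only if
$((\R,\Rp),(\pR,\R))$ is a gCTCP. It then satisfies \gCP.}
\end{enumerate}

\begin{proof}
By \S\ref{gcp} and duality, only the first sentence of (i) needs proof.

Suppose that $\R$ admits a maximal Bongartz completion. Given $x$, choose a
conflation $x\infl j_0\defl j_1$ with $j_0,j_1$ injective, realizing $\delta$
say. By hypothesis there is a morphism $(f\ \,g)\colon r\oplus n\to j_1$, with
$r\in\R$ and $n\in\N$, through which all morphisms from $\R$ to $j_1$ factor. Let
$x\infl y\defl r$ realize $f^*\delta$, and let $r'\in\R$. Since $\E(r',j_0)=0$,
every element of $\E(r',x)$ has the form $(fh+gh')^*\delta$. This equals
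$h^*f^*\delta$, because $n$ is projective. So the first map in the exact sequence
\[
\C(r',r)\to\E(r',x)\to\E(r',y)\to\E(r',r)=0
\]
is surjective, and $\E(r',y)=0$. Higher extensions vanish, whence $y\in\Rp$.

Conversely, let $j$ be injective. Choose $x\infl n\defl j$ with $n\in\N$,
realizing $\delta$ say, and then $x\infl y\defl r$ as in the statement. Since
$\E(r,n)=0$, the latter conflation realizes $f^*\delta$ for some
$f\colon r\to j$. By \S\ref{diagrams}(iii) there is a conflation
$y\infl n\oplus r\defl j$. Its deflation is a right
$\add(\R\cup\N)$-approximation, because $\E(\R,y)=0=\E(\N,y)$.
\end{proof}

\subsection{Proposition}\label{prop:extend}
\emph{Assume \gCP, and let $\B\subseteq\C$ be an extension-closed subcategory
containing $\R^\vee$. Then every extriangulated functor
$(G,\psi)\colon\B\cap\Rp\to\D$ that vanishes on $\R$ extends to an extriangulated
functor $(\widehat G,\widehat\psi)\colon\B\to\D$.}

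\begin{proof}
For $x\in\B$ we have $x^+\in\B\cap\Rp$. Let $f\colon x\to x'$ be a morphism and
$\delta\in\E(c,a)$ an extension in $\B$. Lemma \ref{lem:orth} provides
$f^+\colon x^+\to x'^+$, unique modulo $[\R]$, and a unique
$\delta^+\in\E(c^+,a^+)$, such that
\begin{equation}\label{eq:plus}
f^+\eta_x=\eta_{x'}f,\qquad\eta_c^*\delta^+=(\eta_a)_*\delta .
\end{equation}
Put
\[
\widehat Gx=G(x^+),\qquad\widehat Gf=G(f^+),\qquad
\widehat\psi\delta=\psi(\delta^+).
\]
By uniqueness, $\widehat G$ is a linear functor extending $G$, and $\widehat\psi$
is linear and extends $\psi$. Also $\widehat G\eta_x$ is an identity morphism.
For $f\colon a\to a'$ and $g\colon c'\to c$, the extensions $(f_*g^*\delta)^+$
and $(f^+)_*(g^+)^*\delta^+$ are equal, since $\eta_{c'}^*$ sends both to
$(\eta_{a'})_*f_*g^*\delta$. Thus $\widehat\psi$ is natural.

Let $a\infl b\defl c$ realize $\delta$, and let $a^+\infl e\defl c^+$ realize
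$\delta^+$, so that $e\in\B\cap\Rp$. Apply \S\ref{diagrams}(i) to the first
conflation and \S\ref{diagrams}(ii) to the second. By \eqref{eq:plus}, the two
new conflations realize the same extension, so we obtain a commutative diagram
\begin{equation}\label{eq:horseshoe}
\begin{tikzcd}[column sep=3.5em]
a\arrow[r,tail]\arrow[d,tail,"\eta_a"'] &
b\arrow[r,two heads]\arrow[d,tail,"t"] & c\arrow[d,equal]\\
a^+\arrow[r,tail]\arrow[d,equal] &
b'\arrow[r,two heads]\arrow[d,tail,"t'"] & c\arrow[d,tail,"\eta_c"]\\
a^+\arrow[r,tail] & e\arrow[r,two heads] & c^+
\end{tikzcd}
\end{equation}
in which $t$ and $t'$ are inflations with cones in $\R^\vee$. Let
$\theta=(t't)^+\colon b^+\to e$, so that $\theta\eta_b=t't$. By Lemma
\ref{lem:orth}, each of $\eta_b$, $t$ and $t'$ induces a bijection on $\oC(-,y)$
for all $y\in\Rp$. Hence $\theta$ does too. Its source and target lie in $\Rp$,
so $\theta$ is invertible modulo $[\R]$ by the Yoneda lemma. Therefore
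$\widehat G(t't)=G\theta$ is invertible.

Thus $\widehat G$ turns the morphism from the top row of \eqref{eq:horseshoe} to
the bottom row into an isomorphism whose outer components are identities. The
image of the bottom row realizes $\psi(\delta^+)=\widehat\psi\delta$, and hence
so does the image of the top row.
\end{proof}

\subsection{The reduction functor}\label{F}
Assume \gCP. The dual of Proposition \ref{prop:extend}, with $\B=\Rp$, extends
$\pi\colon\Z\to\oZ$ to $\Rp$. The proposition itself, with $\B=\C$, extends the
result to $\C$. We obtain an extriangulated functor
\[
(F,\psi)\colon\C\to\oZ,\qquad Fx=(x^+)^-,\qquad Ff=\pi\big((f^+)^-\big).
\]
Here, for $g\colon y\to y'$ in $\Rp$, the morphism $g^-$ satisfies
$\varepsilon_{y'}g^-=g\varepsilon_y$. On $\Z$, the functor $F$ equals $\pi$ and
$\psi$ is the identity. In particular $F$ vanishes on $\R$, so it inverts
$\mathcal S$ by \S\ref{verdier}. Note that $\mathcal S$ contains every $\eta_x$
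and every $\varepsilon_x$.

\subsection{Lemma}\label{lem:ext}
\emph{Assume \gCP, and let $x\in\pR$ and $y\in\Rp$.}
\begin{enumerate}
\item \emph{The map $\psi\colon\E(x,y)\to\oE(Fx,Fy)$ is bijective.}
\item \emph{The functor $F$ preserves projectives and injectives.}
\item \emph{If $\C$ has enough projectives or injectives, then
$\E^i(x,y)\cong\oE^i(Fx,Fy)$ for all $i\geq1$.}
\end{enumerate}

\begin{proof}
The objects $x^+$ and $y^-$ lie in $\Z$, so $\psi$ is bijective on $\E(x^+,y^-)$.
The map $\eta_x^*(\varepsilon_y)_*\colon\E(x^+,y^-)\to\E(x,y)$ is bijective by
Lemma \ref{lem:orth} and its dual, and $F$ inverts $\eta_x$ and $\varepsilon_y$.
So (i) follows from the naturality of $\psi$.

A projective $p$ lies in $\pR$, so $\oE(Fp,z)\cong\E(p,z)=0$ for all $z\in\Z$.
Likewise, an injective $j$ lies in $\Rp$ and $\oE(z,Fj)\cong\E(z,j)=0$. This
proves (ii).

For (iii), suppose there are enough projectives, the other case being dual.
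Choose $x'\infl p\defl x$ with $p$ projective. Then $x'\in\pR$ by \S\ref{les},
and $Fx'\infl Fp\defl Fx$ is a conflation with projective middle term. By
induction on $i$,
\[
\E^{i+1}(x,y)\cong\E^i(x',y)\cong\oE^i(Fx',Fy)\cong\oE^{i+1}(Fx,Fy).\qedhere
\]
\end{proof}

\subsection{Theorem}\label{thm:main}
\emph{Let $\R$ be a rigid subcategory of an extriangulated category $\C$, and
assume \gCP.}
\begin{enumerate}
\item \emph{The restriction of $L$ to $\Z$ induces an equivalence
$\Phi\colon\oZ\to\C/\thick(\R)$. For the extriangulation transported along
$\Phi$, the functor $L$ is extriangulated.}
\item \emph{If $\C$ has enough projectives or injectives, then $L$ induces a
bijection $\rigid_\R(\C)\to\rigid(\C/\thick(\R))$, which restricts to an
isomorphism of posets $\silt_\R(\C)\to\silt(\C/\thick(\R))$.}
\item \emph{If $\C$ is 0-Auslander, so is $\C/\thick(\R)$, and the image of
$\Q\in\rigid_\R(\C)$ admits Bongartz completions whenever $\Q$ does.}
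\end{enumerate}
\emph{In particular, if $\C$ is 0-Auslander and admits Bongartz completions, then
{\upshape(i)} and {\upshape(ii)} hold for every rigid $\R$, and $\C/\thick(\R)$
is again 0-Auslander and admits Bongartz completions.}

\begin{proof}
(i) Suppose that $f,g\colon x\to y$ satisfy $f-g=hl$, with $l\colon x\to r$ and
$r\in\R$. The projection $x\oplus r\defl x$ lies in $\mathcal S$, so its sections
$\binom{1}{l}$ and $\binom{1}{0}$ have the same image under $L$. Composing with
$(g\ \,h)$ gives $Lf=Lg$. Hence there is a functor $\Phi$ with
$\Phi\pi=L|_\Z$.

Since $F$ inverts $\mathcal S$, it factors as $F=\oF L$. From $F|_\Z=\pi$ we get
$\oF\Phi=\mathrm{id}$. In the other direction, the morphisms
\[
(x^+)^-\xrightarrow{\ \varepsilon_{x^+}\ }x^+\xleftarrow{\ \eta_x\ }x
\]
lie in $\mathcal S$, and so give isomorphisms $\Phi\oF Lx\cong Lx$. By the
equations defining $f^+$ and $(f^+)^-$, these commute with all morphisms $Lf$.
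They then also commute with all $(Ls)^{-1}$, whence $\Phi\oF\cong\mathrm{id}$.

Transport the linear structure and the extriangulation of $\oZ$ along this
equivalence. Then $\oF$ is an extriangulated equivalence, and $L$ is
extriangulated because $\oF L=F$ is. For the same reason, we may prove (ii) and
(iii) with $F\colon\C\to\oZ$ in place of $L$.

(ii) An object $x\in\Z$ is a summand of $q\in\Z$ in $\oZ$ if and only if it is a
summand of $q\oplus r$ in $\C$ for some $r\in\R$. So $\Q\mapsto F\Q$ is a
bijection, leaving the sets of objects unchanged, from the summand-closed
subcategories $\R\subseteq\Q\subseteq\Z$ to the summand-closed subcategories of
$\oZ$. Every member of $\rigid_\R(\C)$ lies in $\Z$. By Lemma \ref{lem:ext}(iii),
the bijection preserves and reflects the vanishing of $\E^i(\Q,\Q')$, and hence
both rigidity and the relation $\geq$.

It remains to compare the silting conditions. If $\thick(\Q)=\C$, then the thick
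subcategory $F^{-1}(\thick(F\Q))$ is all of $\C$, so $\thick(F\Q)=\oZ$.
Conversely, suppose that $\thick(F\Q)=\oZ$, and put $\T=\thick(\Q)$. Since
conflations of $\oZ$ come from $\Z$, the objects of $\T\cap\Z$ form a thick
subcategory of $\oZ$. It contains $F\Q$, so $\Z\subseteq\T$. For any $x\in\C$ we
then have $(x^+)^-\in\T$, and the conflations \eqref{eq:gcp} give first
$x^+\in\T$ and then $x\in\T$.

(iii) Given $z\in\Z$, choose $p_1\infl p_0\defl z$ with $p_0,p_1$ projective in
$\C$, and an inflation $p_0\infl n$ with $n\in\N$. By Lemma \ref{lem:ext}(ii),
the conflation $Fp_1\infl Fp_0\defl z$ has $Fp_0$ and $Fp_1$ projective, and $Fn$
is projective-injective. If $z$ is projective in $\oZ$, this conflation splits,
and we obtain an inflation $z\infl Fp_0\infl Fn$. So $\oZ$ is 0-Auslander.

Now let $\Q\in\rigid_\R(\C)$ admit Bongartz completions, and let $z\in\Z$.
Theorem \ref{thm:bongartz}(i) gives a conflation $z\infl y\defl q$ with $q\in\Q$
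and $y\in\Q^\perp\subseteq\Rp$. Its image $z\infl Fy\defl q$ has
$Fy\in(F\Q)^\perp$, by Lemma \ref{lem:ext}(iii). Applying Theorem
\ref{thm:bongartz}(i) in $\oZ$, we see that $F\Q$ admits a maximal Bongartz
completion. The minimal one is dual.

The final assertion follows from Theorem \ref{thm:bongartz}(ii) and parts
(i)--(iii).
\end{proof}

\section{Categories without enough projectives or injectives}\label{sec:general}

\subsection{}
Projectives or injectives entered the proof of Theorem \ref{thm:main}(ii) only
through Lemma \ref{lem:ext}(iii), applied to objects of $\Z$. That case can
instead be deduced from the definition of higher extensions
\cite[Definition 3.1]{GNP21}. Written out, the definition says that $\E^n(x,y)$
is spanned by symbols
\[
\delta_n\otimes\cdots\otimes\delta_1,\qquad
\delta_i\in\E(m_{i-1},m_i),\quad m_0=x,\quad m_n=y,
\]
subject to multilinearity and to the rule
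$f^*\delta\otimes\delta'=\delta\otimes f_*\delta'$ for adjacent factors.

\subsection{Proposition}\label{prop:general}
\emph{Assume \gCP. Then $\E^n(x,y)\cong\oE^n(x,y)$ for all $x,y\in\Z$ and
$n\geq1$. Consequently, Theorem \ref{thm:main}{\upshape(ii)} holds for every
extriangulated category $\C$.}

\begin{proof}
A symbol for $\oZ$ is a symbol for $\C$ with all $m_i$ in $\Z$, and the relations
in $\oZ$ lift to $\C$. This defines a map $\sigma\colon\oE^n(x,y)\to\E^n(x,y)$.
Applying $\psi$ to each factor respects the relations and gives a left inverse of
$\sigma$. It remains to rewrite an arbitrary symbol so that all $m_i$ lie in
$\Z$.

Take $i=n-1,\dots,1$ in turn. At each stage $m_{i+1}\in\Rp$, so Lemma
\ref{lem:orth} gives $\delta_{i+1}=\eta_{m_i}^*\delta$ for some $\delta$. Moving
$\eta_{m_i}$ across the tensor sign replaces $m_i$ by $m_i^+$. Afterwards, all
$m_i$ lie in $\Rp$. Now take $i=1,\dots,n-1$ in turn. At each stage
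$m_{i-1}\in\Z$, so the dual of Lemma \ref{lem:orth} gives
$\delta_i=(\varepsilon_{m_i})_*\delta'$ for some $\delta'$. Moving
$\varepsilon_{m_i}$ across replaces $m_i$ by $m_i^-$, which lies in $\Z$.
\end{proof}

\end{document}
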